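\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\e}{\vec e}
\newcommand{\tW}{\widetilde W}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Connectedness of Brill--Noether splitting loci}
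\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f\colon C\to\PP^1$ be a branched cover of smooth complex curves. The line bundles on $C$ whose direct image has a given splitting type, or a more special one, form a \emph{splitting locus} in the Picard variety. We prove that for every cover, a splitting locus of positive expected dimension is connected. This extends the Fulton--Lazarsfeld connectedness theorem to Hurwitz--Brill--Noether theory, where connectedness was known for general covers. We also compute the Hilbert polynomial of every splitting locus of the expected dimension, by counting words in the affine symmetric group, and we prove a Lefschetz theorem for the structure sheaf when the cover is general.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Two of the basic theorems about the Brill--Noether loci $W^r_d(C)$ hold for every smooth curve, however special. The locus is nonempty when its expected dimension is nonnegative, and by the theorem of Fulton and Lazarsfeld \cite{FL81} it is connected when its expected dimension is positive. For a curve that comes with a map $f\colon C\to\PP^1$, the natural objects are the finer splitting loci $W^{\e}(f)$ of H.~Larson \cite{Lar21} and Cook-Powell and Jensen \cite{CPJa}. They record how the vector bundle $f_*L$ splits. The existence theorem holds for these loci on every cover \cite{Lar21}. Does the connectedness theorem?

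Our main result, Theorem~\ref{thm:conn}, says that it does: if the expected dimension $\rho$ is positive, then $W^{\e}(f)$ is connected for every $f$. More precisely, the locus stays connected when a closed subset of dimension less than $\rho-1$ is removed, and so does its preimage in any connected finite \'etale cover of the Picard variety.

The closest earlier result is due to E.~Larson, H.~Larson and Vogt \cite{LLV}, who proved that $W^{\e}(f)$ is irreducible for a \emph{general} cover when $\rho>0$. Tropical splitting loci on chains of loops were shown to be connected in codimension one in \cite{CPJb}, and general covers with two points of total ramification are studied further in \cite{Pfl,Agg}. To our knowledge the case of an arbitrary cover has remained open. It does not follow from the general case by taking limits, because a special cover can have components that are not limits at all; loci of excess dimension already occur on plane curves \cite{LV}. Nor does the argument of \cite{FL81} apply as it stands. It treats one rank condition on a map of bundles, whereas a splitting locus is cut out by several rank conditions that are far from independent.

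We show instead that every connected component of a splitting locus survives when the cover is deformed. To do this we realize $W^{\e}(f)$ as the intersection of an irreducible variety with the zero section of a vector bundle on $\Pic^d(C)$. Positivity of excess intersections is known for ample bundles \cite{FL82}, but our bundle is flat, and in a flat bundle an intersection can contribute zero. What remains true is a dichotomy: either all connected components contribute zero or none does. The total contribution is positive, so none does.

The statement about \'etale covers needs new information about the general cover as well. Theorem~\ref{thm:hilb} provides it, in the form of a Lefschetz theorem for the cohomology of the structure sheaf. The same theorem gives the Hilbert polynomial of any splitting locus of the expected dimension. The leading coefficient counts reduced words in the affine symmetric group, as was proved in \cite{LLV}, and the other coefficients count longer words with the same Demazure product. For $W^r_d(C)$, such formulas go back to Eisenbud--Harris \cite{EH} and Pirola \cite{Pir} in dimension one, and to Chan--Pflueger \cite{CP} and Anderson--Chen--Tarasca \cite{ACT} in general. The same word counts occur in the $K$-theory of the affine Grassmannian \cite{LSS}.

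Section~\ref{sec:loci} gives definitions and states what we use from \cite{Lar21,LLV}. Section~\ref{sec:products} computes cohomology on the degenerate fiber of \cite{LLV}. Section~\ref{sec:mod} constructs the flat bundle and the irreducible variety inside it. We prove Theorem~\ref{thm:hilb} in Section~\ref{sec:hilb} and Theorem~\ref{thm:conn} in Section~\ref{sec:conn}. Section~\ref{sec:open} lists some questions that we leave open.

\section{Splitting loci}\label{sec:loci}

We work over $\CC$ and fix integers $g\geq2$ and $k\geq3$. (In degree $2$ the splitting loci are images of symmetric products of the curve.) A \textbf{cover} is a map $f\colon C\to\PP^1$ of degree $k$ from a smooth connected projective curve of genus $g$, with arbitrary ramification. Covers are parametrized by a smooth Deligne--Mumford stack $\cH$. It is irreducible, since the simply branched covers are dense in it and form an irreducible family \cite{Ful69}.

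Fix integers $\e=(e_1\leq\dots\leq e_k)$, write $\cO(\e)=\bigoplus_i\cO_{\PP^1}(e_i)$, and set
\[
u=h^1(\PP^1,\End\cO(\e)),\qquad \rho=g-u,\qquad d=g+k-1+\textstyle\sum_i e_i .
\]
Let $\cB$ be the smooth stack of vector bundles on $\PP^1$ with the rank and degree of $\cO(\e)$. The bundles isomorphic to $\cO(\e)$ form a smooth locally closed substack $\Omega^\circ$ of codimension~$u$. Let $\Omega$ be its reduced closure.

\begin{defn}
The \textbf{splitting locus} $W=W^{\e}(f)$ is the scheme-theoretic preimage of $\Omega$ under the map $\Pic^d(C)\to\cB$ that sends $L$ to $f_*L$. Its \textbf{expected dimension} is $\rho$.
\end{defn}

Thus $L$ lies in $W$ if and only if $h^0(f_*L(j))\geq h^0(\cO(\e)(j))$ for all $j\in\ZZ$. The definition makes sense in families of covers.

\begin{thm}[{\cite[Theorem~1.2]{Lar21}, \cite[Theorem~1.2, Corollary~1.3]{LLV}}]\label{thm:known}
The stack $\Omega$ is Cohen--Macaulay, and its scheme structure is the one given by the Fitting ideals of the conditions above. If $\rho\geq0$ and $f$ is general, then $W$ is nonempty and normal, of pure dimension $\rho$.
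\end{thm}

By properness, $W$ is then nonempty for every cover when $\rho\geq0$.

Let $(\Pi,\Sigma)$ be a Coxeter system with $\Sigma$ finite and length function $\ell$. Put $\Des(w)=\{s\in\Sigma\mid\ell(sw)<\ell(w)\}$. The \textbf{Demazure product} $\delta$ of a word in $\Sigma$ is defined by $\delta(\varnothing)=1$ and by letting $\delta(sQ)$ be the longer of $\delta(Q)$ and $s\,\delta(Q)$. Let $H_j(w)$ be the number of words with $j$ letters and Demazure product $w$. Then $H_j(w)=0$ for $j<\ell(w)$, and $H_{\ell(w)}(w)$ is the number of reduced words for $w$. Sorting words by their first letter gives
\begin{equation}\label{eq:H}
H_j(w)=\sum_{s\in\Des(w)}\bigl(H_{j-1}(sw)+H_{j-1}(w)\bigr)\qquad(j\geq1).
\end{equation}

\begin{defn}\label{defn:Y}
Let $B=B_1\times\dots\times B_g$ be a product of smooth connected projective curves of genus one. Suppose that each $B_i$ has pairwise disjoint nonempty finite subsets $F_{i,s}$, one for each $s\in\Sigma$. A point $(b_1,\dots,b_g)$ \textbf{spells} a word: for $i=1,\dots,g$ in turn, write the letter $s$ if $b_i\in F_{i,s}$, and write nothing if there is no such $s$. Let $Y(w)\subseteq B$ be the reduced closed subscheme of points whose word has a reduced word for $w$ as a subword.
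\end{defn}

For splitting loci, $\Pi$ is the affine symmetric group, with generators $s_j$ for $j\in\ZZ/k$. The relevant element $w(\e)$ has length $u$ and is written down in \cite[Theorem~1.4]{LLV}. It is the shortest element carrying the empty partition to the $k$-core whose diagram is the union, over all $j$, of the rectangles with sides $h^0(\cO(\e)(j))$ and $h^1(\cO(\e)(j))$.

\begin{thm}[{\cite[Sections~2--7]{LLV}}]\label{thm:regen}
There is a cover $f_\eta$ over $\CC(\!(t)\!)$ whose source degenerates over $\CC[[t]]$ to a chain of $g$ elliptic curves, with the following property. In the relative Picard scheme of degree $d$, whose special fiber is a product $B_1\times\dots\times B_g$, the closure of $W^{\e}(f_\eta)$ has scheme-theoretic special fiber $Y(w(\e))$. Each set $F_{i,s}$ is a single point.
\end{thm}

This combines three results of \cite{LLV}: the description of the components on the special fiber by reduced words (Sections~4 and~5), the regeneration theorem (Section~6), and the reducedness of the special fiber (Section~7). The $k$ marked points of $B_i$ are the line bundles $\cO(ap^{i-1}+(d-a)p^i)$, where $p^{i-1}$ and $p^i$ are the attaching points, whose difference has order $k$. We number the factors in the direction in which the words are read.

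\section{Products of curves}\label{sec:products}

The schemes $Y(w)$ can be taken apart one letter at a time. The induction below is the one by which Knutson and Miller decompose subword complexes \cite[Theorem~2.5]{KM}, and part~(2) is a counterpart of their Hilbert series formula \cite[Theorem~4.1]{KM}. In this section we allow any $g\geq0$.

\begin{prop}\label{prop:Y}
In the setting of Definition~\ref{defn:Y}, let $\cI_w$ be the ideal sheaf of $Y(w)$.
\begin{enumerate}
\item $H^q(B,\cI_w)=0$ for all $q\leq g-\ell(w)$.
\item If each $F_{i,s}$ is a single point, and $\Theta$ is an exterior product of line bundles of degree one, then
\[
\chi\bigl(Y(w),\Theta^{\otimes n}\bigr)=\sum_{j=0}^g(-1)^{j-\ell(w)}\binom gj H_j(w)\,n^{g-j}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Both parts are clear if $g=0$, and also if $w=1$, since $Y(1)=B$. Otherwise write $B=B_1\times B'$, and use primes for objects on $B'$. A reduced subword for $w$ either avoids the first position or begins there with a letter of $\Des(w)$. Therefore
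\[
Y(w)=\bigl(B_1\times Y'(w)\bigr)\ \cup\bigcup_{s\in\Des(w)}F_{1,s}\times Y'(sw).
\]
For $s\in\Des(w)$, every reduced word for $w$ contains one for $sw$, so $\cI'_{sw}\subseteq\cI'_w$. Put $Q_s=\cI'_w/\cI'_{sw}$. Restriction to the disjoint fibers $\{b\}\times B'$ gives an exact sequence
\begin{equation}\label{eq:seq}
0\to\cI_w\to\cO_{B_1}\boxtimes\cI'_w\to\bigoplus_{s\in\Des(w)}\ \bigoplus_{b\in F_{1,s}}Q_s\to0 .
\end{equation}

Let $r=g-\ell(w)$. By induction on $g$, we have $H^q(\cI'_w)=0$ for $q<r$ and $H^q(\cI'_{sw})=0$ for $q\leq r$. It follows that $H^q(Q_s)=0$ for $q<r$, and that $H^r(\cI'_w)\to H^r(Q_s)$ is injective. By the K\"unneth formula, the middle term of \eqref{eq:seq} has no cohomology in degrees below $r$, and restriction to any fiber identifies its $H^r$ with $H^r(\cI'_w)$. Since $\Des(w)$ is nonempty, the second map of \eqref{eq:seq} is injective on $H^r$. The long exact sequence proves~(1).

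Write $\chi_g(w)$ for the left side of~(2). Sequence \eqref{eq:seq} gives
\[
\chi_g(w)=n\,\chi_{g-1}(w)+\sum_{s\in\Des(w)}\bigl(\chi_{g-1}(sw)-\chi_{g-1}(w)\bigr).
\]
The right side of~(2) satisfies the same recurrence, by \eqref{eq:H} and the identity $\binom gj=\binom{g-1}j+\binom{g-1}{j-1}$.
\end{proof}

\section{Elementary modifications}\label{sec:mod}

For a special cover, the map $\Pic^d(C)\to\cB$ can be far from smooth. We repair this by adding parameters.

Choose distinct points $x_1,\dots,x_N\in\PP^1$ that are not branch points, and choose $p_i\in f^{-1}(x_i)$. For $L\in\Pic^d(C)$ put $L^+=L(p_1+\dots+p_N)$ and $G_L=f_*L^+$. The fiber of $G_L$ at $x_i$ is the direct sum of the lines $L^+|_q$ for $q\in f^{-1}(x_i)$. Define
\[
V_L=\bigoplus_{i=1}^N\ \bigoplus_{q\in f^{-1}(x_i)\smallsetminus\{p_i\}}\Hom\bigl(L^+|_q,\,L^+|_{p_i}\bigr),
\]
a vector space of dimension $m=N(k-1)$. For $z=(z_{i,q})\in V_L$, let $E_{L,z}\subseteq G_L$ be the subsheaf of sections $v$ that satisfy
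\[
v(p_i)=\sum_q z_{i,q}\bigl(v(q)\bigr)\qquad\text{for } i=1,\dots,N .
\]
Then $E_{L,0}=f_*L$.

The spaces $V_L$ form a vector bundle $V$ on $\Pic^d(C)$, and the $E_{L,z}$ form a vector bundle on $V\times\PP^1$. In terms of a Poincar\'e bundle $\mathcal L$, the summands of $V$ are isomorphic to $\mathcal L|_{p_i}\otimes\mathcal L|_q^{-1}$. Because $C$ is connected, \emph{$V$ is a direct sum of line bundles with vanishing first Chern class.}

\begin{lemma}\label{lemma:versal}
For any cover $f$, the points $p_1,\dots,p_N$ can be chosen so that the Kodaira--Spencer map $V_L\to H^1(\End f_*L)$ at $z=0$ is surjective for every $L\in\Pic^d(C)$.
\end{lemma}

\begin{proof}
Put $E=f_*L$, and let $t$ be a local coordinate at $x_i$. Analytically near $x_i$, the bundle $E$ is a sum of line bundles indexed by $f^{-1}(x_i)$. To first order, moving $z$ in the direction $z_{i,q}$ replaces $E$ near $x_i$ by $(1+\varepsilon t^{-1}\zeta)E$, where $\zeta$ maps the summand of $q$ to the summand of $p_i$ and has value corresponding to $z_{i,q}$ at $x_i$. Up to sign, the Kodaira--Spencer class is the class of the principal part $t^{-1}\zeta$.

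Under Serre duality, this class pairs with $\theta\in H^0(\End E\otimes\omega_{\PP^1})$ to give the residue of $\operatorname{tr}(t^{-1}\zeta\theta)$. The residue is $\zeta(x_i)$ times the entry of $\theta(x_i)$ that maps $L|_{p_i}$ to $L|_q$. So the cokernel of the Kodaira--Spencer map is dual to
\[
K_L=\{\theta\mid\theta(x_i)\text{ preserves the line }L|_{p_i}\subset E|_{x_i}\text{ for all }i\}.
\]

We claim that a nonzero $\theta$ preserves $L|_p$ for only finitely many points $p$ lying over non-branch points. These points form an irreducible curve $C^\circ$, on which the lines $L|_p$ form a subbundle $L\subset f^*E$. The points in question are the zeros of the map $L\to(f^*E/L)\otimes f^*\omega_{\PP^1}$ induced by $\theta$. If there are infinitely many, this map vanishes, so $\theta$ is diagonal in every unramified fiber. Then $\theta$ commutes with $f_*\cO_C$, and hence is an $\cO_C$-linear map $L\to L\otimes f^*\omega_{\PP^1}$. Such a map is zero because $f^*\omega_{\PP^1}$ has negative degree. This proves the claim.

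By the claim, if $K_L\neq0$ then we can lower its dimension by adjoining a point $p_{N+1}$ over a new point $x_{N+1}$. Adjoining points never enlarges any $K_{L'}$. The set $\{L\mid K_L\neq0\}$ is closed, being the support of the cokernel of a map of coherent sheaves. By Noetherian induction we can make it empty.
\end{proof}

Now let $f_s\colon C_s\to\PP^1$ be a family of covers over a smooth variety $S$, with $f_0=f$ for a point $0\in S$. We freely replace $S$ by a connected \'etale neighborhood of $0$. Choose points as in Lemma~\ref{lemma:versal}. We may assume that the family of curves has a section and that the points of each $f^{-1}(x_i)$ extend to disjoint sections. The construction above then gives a bundle $V$ on the relative Picard scheme $P\to S$.

Let $V^\circ\subseteq V$ be the open set of points $(L,z)$ where the Kodaira--Spencer map $V_L\to H^1(\End E_{L,z})$ is surjective. By the lemma and the properness of $P\to S$, we may assume that $V^\circ$ contains the zero section. The map
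\[
V^\circ\to P\times\cB,\qquad (L,z)\mapsto(L,E_{L,z}),
\]
is smooth, by the definition of $V^\circ$.

For a smooth variety $A$ with a morphism to $P$, let $V_A^\circ\to A\times\cB$ be the base change of this map. Let $\cU_A\subseteq\cD_A\subseteq V^\circ_A$ be the preimages of $A\times\Omega^\circ$ and $A\times\Omega$. Smoothness has the following consequences.
\begin{itemize}
\item $\cD_A$ is reduced, Cohen--Macaulay and flat over $A$, of pure dimension $\dim A+m-u$.
\item $\cU_A$ is dense in $\cD_A$ and smooth over $A$.
\end{itemize}
Moreover, the intersection of $\cD_A$ with the zero section is the preimage in $A$ of the relative splitting locus $W_S\subseteq P$. In particular, every component of that preimage has dimension at least $\dim A-u$.

A bundle on $\PP^1$ is \textbf{balanced} if its summands differ in degree by at most one. This is an open condition, and a balanced bundle is determined by its rank and degree. For every cover, $G_L$ is balanced for general $L$. Indeed, a general line bundle of any given degree on $C$ has $h^0=0$ or $h^1=0$, so the same holds for all twists of $G_L$.

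\begin{lemma}\label{lemma:irred}
Suppose that $A$ is irreducible and that $G_L$ is balanced for some $L$ in the image of $A$. Then $\cD_A$ is irreducible or empty.
\end{lemma}

\begin{proof}
First fix $L$ with $G=G_L$ balanced. The subsheaves of $G$ with quotient $\bigoplus_i\CC_{x_i}$ are parametrized by a product $R$ of projective spaces, and $V_L$ is open in $R$. Let $R'\subseteq R$ consist of the subsheaves isomorphic to $\cO(\e)$.

The vector bundles $G'\supset\cO(\e)$ with $G'/\cO(\e)\cong\bigoplus_i\CC_{x_i}$ are also parametrized by a product of projective spaces. Those with $G'\cong G$ form an open subset, because $G$ is balanced. Over this open subset the spaces $\Hom(G',G)$ form a vector bundle, in which the isomorphisms form an open subset $I$. So $I$ is irreducible or empty. The morphism $I\to R$ that takes $\varphi\colon G'\to G$ to $\varphi(\cO(\e))$ has image $R'$. Hence $R'$ is irreducible or empty, and so is its open subset $R'\cap V^\circ$.

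The set $R'\cap V^\circ$ is the fiber of $\cU_A\to A$ over any point mapping to $L$. So this map has irreducible or empty fibers over a dense open subset of $A$, and it is an open map because it is smooth. Any two nonempty open subsets of $\cU_A$ therefore meet a common irreducible fiber, and hence meet each other. Thus $\cU_A$ is irreducible or empty, and it is dense in $\cD_A$.
\end{proof}

\begin{lemma}\label{lemma:flat}
If $\dim W^{\e}(f)=\rho\geq0$, then $W_S$ is flat over a neighborhood of $0\in S$.
\end{lemma}

\begin{proof}
The scheme $\cD_P$ is Cohen--Macaulay of dimension $\rho+m+\dim S$. Locally, $W_S$ is cut out in it by the $m$ fiber coordinates of $V$, and $W^{\e}(f)$ is cut out by these together with local coordinates on $S$. By the hypothesis on dimension, these $m+\dim S$ functions form a regular sequence. So the coordinates on $S$ form a regular sequence on $W_S$ along $W^{\e}(f)$. This gives flatness along that fiber, and then over a neighborhood of $0$ by properness.
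\end{proof}

\section{Hilbert polynomials}\label{sec:hilb}

Let $\Theta$ be a theta divisor on $\Pic^d(C)$. For an integer $\nu\geq1$ and a point $c\in C$, define the \'etale cover
\[
\mu_\nu\colon\Pic^0(C)\to\Pic^d(C),\qquad M\mapsto M^{\otimes\nu}(dc).
\]
Up to isomorphism it does not depend on $c$. Every connected finite \'etale cover of $\Pic^d(C)$ is dominated by some $\mu_\nu$.

\begin{thm}\label{thm:hilb}
Suppose $\rho\geq0$, and let $w=w(\e)$.
\begin{enumerate}
\item For every cover $f$ with $\dim W=\rho$,
\[
\chi\bigl(W,\cO(n\Theta)\bigr)=\sum_{j=u}^g(-1)^{j-u}\binom gjH_j(w)\,n^{g-j}.
\]
\item Fix $\nu\geq1$. For a general cover, the ideal sheaf $\cI$ of $\mu_\nu^{-1}(W)$ satisfies $H^q(\Pic^0(C),\cI)=0$ for all $q\leq\rho$.
\end{enumerate}
\end{thm}

\begin{proof}
Consider the degeneration in Theorem~\ref{thm:regen}. The closure of $W^{\e}(f_\eta)$ is flat over $\CC[[t]]$ with special fiber $Y(w)$, so $W^{\e}(f_\eta)$ has dimension $\rho$. The theta polarization specializes to the product polarization on $B_1\times\dots\times B_g$. Proposition~\ref{prop:Y}(2) therefore gives the formula in~(1) for $f_\eta$.

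The map $\mu_\nu$ extends to a finite \'etale map over $\CC[[t]]$, whose special fiber is a product of \'etale covers of the curves $B_i$. The preimage of $Y(w)$ is again a scheme as in Definition~\ref{defn:Y}, with each $F_{i,s}$ replaced by its preimage. Proposition~\ref{prop:Y}(1) and semicontinuity give the vanishing in~(2) for $f_\eta$.

The covers with $\dim W=\rho$ form an open substack $\cH^\circ\subseteq\cH$. It is irreducible, and it contains the point $f_\eta$. By Lemma~\ref{lemma:flat}, the splitting loci form a flat family over $\cH^\circ$. So their Hilbert polynomial is constant on $\cH^\circ$, and the vanishing in~(2) holds on a nonempty open substack.
\end{proof}

\begin{cor}\label{cor:genus}
For a general cover with $\rho\geq0$, the restriction map
\[
H^q(\Pic^d(C),\cO)\to H^q(W,\cO_W)
\]
is bijective for $q<\rho$ and injective for $q=\rho$. Moreover,
\[
h^\rho(W,\cO_W)=\binom{g-1}{\rho-1}+H_g(w(\e)).
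\]
\end{cor}

\begin{proof}
The first statement is Theorem~\ref{thm:hilb}(2) with $\nu=1$. For the second, put $n=0$ in Theorem~\ref{thm:hilb}(1), and use the identity $\sum_{q<\rho}(-1)^q\binom gq=(-1)^{\rho-1}\binom{g-1}{\rho-1}$.
\end{proof}

\begin{example}
Let $k=3$, $g=6$ and $\e=(-3,-1,1)$, so that $\rho=1$. Here $w(\e)=s_0s_1s_2s_1s_0=s_0s_2s_1s_2s_0$. In each of these two reduced words, there are six ways to insert a letter that does not lengthen the prefix before it. So $H_6(w(\e))=12$, and $W$ has arithmetic genus $13$ whenever it is a curve.

For a general cover this can be checked directly. Let $D$ be a fiber of $f$. The points of $W$ are the classes $D+p+q$ such that $p+q$ lies in a divisor of the pencil $|K_C-2D|$. This pencil has degree $4$ and $18$ simple branch points. So $W$ is a cover of $\PP^1$ of degree $6$ with $36$ simple ramification points, and it has genus $13$.
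\end{example}

\section{Connectedness}\label{sec:conn}

\begin{thm}\label{thm:conn}
Let $f\colon C\to\PP^1$ be any cover, and suppose $\rho\geq1$. Then $W^{\e}(f)$ is nonempty and connected.

More generally, let $\tW$ be the preimage of $W^{\e}(f)$ in a connected finite \'etale cover of $\Pic^d(C)$. Then $\tW\smallsetminus T$ is connected for every closed subset $T$ with $\dim T<\rho-1$.
\end{thm}

The proof follows Proposition~\ref{prop:persist}. We begin with the dichotomy mentioned in the introduction. Refined Gysin maps are as in \cite[Chapter~6]{Ful98}.

\begin{lemma}\label{lemma:dichotomy}
Let $A$ be a connected projective manifold with an ample class $h$. Let $\pi\colon V\to A$ be a direct sum of $m$ line bundles with vanishing real first Chern class, with zero section $\sigma$. Let $V^\circ$ be a Zariski open neighborhood of the zero section, and let $\cD\subseteq V^\circ$ be an irreducible closed subvariety of dimension $m+r$, where $r\geq0$. Write
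\[
\sigma^![\cD]=\sum_Z\xi_Z,\qquad \xi_Z\in A_r(Z),
\]
where $Z$ runs over the connected components of $\sigma^{-1}(\cD)$. Then the numbers $n(Z)=\deg(h^r\cap\xi_Z)$ are either all zero or all positive.
\end{lemma}

\begin{proof}
Each summand of $V$ has a flat Hermitian metric. So $V$ has local holomorphic fiber coordinates $z=(z_1,\dots,z_m)$ which, on overlaps, change only by constant factors of modulus one. In particular $|z|$ is a function on $V$.

Choose disjoint open neighborhoods $U_Z\subseteq A$ of the components $Z$, in the classical topology. By compactness, there is an $\varepsilon>0$ such that $\{|z|\leq\varepsilon\}$ lies in $V^\circ$ and its intersection with $\cD$ lies over $\bigcup_ZU_Z$. Let $\cD_Z$ be the part of $\cD\cap\{|z|<\varepsilon\}$ lying over $U_Z$. It is a closed analytic subset of $\{|z|<\varepsilon\}$, and it meets the zero section exactly in $Z$.

Choose a smooth function $\psi\geq0$ with $\psi(0)>0$ that vanishes on $[\varepsilon^2/2,\infty)$. The form
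\[
\tau=\psi(|z|^2)\prod_{j=1}^m\frac{\sqrt{-1}}2\,dz_j\wedge d\bar z_j
\]
is globally defined on $V$. It is closed, being locally pulled back from a form of top degree on $\CC^m$. Scale $\psi$ so that $\tau$ has integral one on each fiber; then $\tau$ represents the Thom class of $V$. Let $\omega$ be a K\"ahler form representing $h$. The homology class of $\sigma^![\cD]$ in $\sigma^{-1}(\cD)$ is the cap product of the Thom class with $[\cD]$, by \cite[Section~19.2]{Ful98}. Therefore
\[
n(Z)=\int_{\cD_Z}\tau\wedge\pi^*\omega^r .
\]

Consider the integrand at a smooth point $x$ of $\cD$. If $dz\colon T_x\cD\to\CC^m$ is not surjective, then $\tau$ restricts to zero on $T_x\cD$. If it is surjective, then its kernel has dimension $r$, and $d\pi$ is injective on that kernel. In this case the integrand is $\psi(|z|^2)$ times a positive volume form.

The points where $dz$ is not surjective form a closed analytic subset of the smooth locus of $\cD$, and this smooth locus is connected because $\cD$ is irreducible. If the subset is the whole smooth locus, then every $n(Z)$ is zero. Otherwise it is nowhere dense. In that case every $n(Z)$ is positive, because $\psi(|z|^2)>0$ on a nonempty open subset of $\cD_Z$.
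\end{proof}

Return to the setting of Section~\ref{sec:mod}, and suppose that $S$ is a curve.

\begin{prop}\label{prop:persist}
Let $A\to S$ be smooth and projective, with connected fibers of dimension $u+r$, where $r\geq0$. Let $A\to P$ be a morphism over $S$, and let $X\subseteq A$ be the preimage of $W_S$. Assume that
\begin{enumerate}
\item $G_L$ is balanced for some $L$ in the image of $A_0$, and
\item for $s\neq0$, the fiber $X_s$ is nonempty of pure dimension $r$.
\end{enumerate}
Then every connected component of $X_0$ meets the closure of $X\smallsetminus X_0$. If $X_s$ is connected for all $s\neq0$, then so is $X_0$.
\end{prop}

\begin{proof}
Let $\sigma$ be the zero section of $V_A^\circ$, and let $h$ be a relatively ample class on $A$. Define
\[
\xi=\sigma^![\cD_A]\in A_{r+1}(X),\qquad \xi_s=\sigma^![\cD_{A_s}]\in A_r(X_s).
\]
The scheme $\cD_A$ is flat over $S$, and refined Gysin maps commute \cite[Theorem~6.4]{Ful98}. So $\xi_s$ is the intersection of $\xi$ with the fiber over $s$. It follows that $\deg(h^r\cap\xi_s)$ does not depend on $s$ \cite[Proposition~10.2]{Ful98}. For $s\neq0$ the intersection defining $\xi_s$ is proper and nonempty by~(2), so this degree is positive \cite[Proposition~7.1]{Ful98}.

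By (1) and Lemma~\ref{lemma:irred}, the variety $\cD_{A_0}$ is irreducible. We can thus apply Lemma~\ref{lemma:dichotomy} to it. The numbers $n(Z)$ add up to $\deg(h^r\cap\xi_0)>0$, so $n(Z)>0$ for every connected component $Z$ of $X_0$.

Let $X'$ be the reduced closure of $X\smallsetminus X_0$, and suppose that some $Z$ is disjoint from $X'$. Then $Z$ is open and closed in $X$. The part of $\xi_0$ on $Z$ is therefore the intersection of the fiber over $0$ with the part of $\xi$ on $Z$. The latter class is supported in that fiber, whose normal bundle is trivial, so the intersection is zero. This contradicts $n(Z)>0$.

Finally, suppose that $X_s$ is connected for $s\neq0$. The map $X'\to S$ is proper and flat, with connected general fiber. By Stein factorization, its fiber $X'_0$ is connected. As $X'_0$ meets every connected component of $X_0$, there is only one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conn}]
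It suffices to treat $\tW=\mu_\nu^{-1}(W^{\e}(f))$ for each $\nu\geq1$. Suppose that $\tW\smallsetminus T$ is disconnected, where $\dim T<\rho-1$. Every irreducible component of $\tW$ has dimension at least $\rho$, as observed in Section~\ref{sec:mod}. So we can write $\tW=W'\cup W''$, where $W'$ and $W''$ are nonempty unions of components and $W'\cap W''\subseteq T$.

Since $\cH$ is irreducible, there is a family of covers over a smooth curve $S$ such that $f_0=f$ and every $f_s$ with $s\neq0$ satisfies the conclusions of Theorems~\ref{thm:known} and~\ref{thm:hilb}(2). Carry out the construction of Section~\ref{sec:mod} for this family. Using a section of the family of curves, extend $\mu_\nu$ to a map $J\to P$, where $J$ is the relative Jacobian. Let $\tW_s\subseteq J_s$ be the preimage of $W^{\e}(f_s)$.

For $s\neq0$, the scheme $\tW_s$ is normal of pure dimension $\rho$. It is connected, because its ideal sheaf has $H^1=0$. Hence it is irreducible.

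After shrinking $S$, embed $J$ in $\PP^M\times S$. Let $\Lambda\subseteq\PP^M$ be a general linear subspace of codimension $\rho-1$, and put $A=J\cap(\Lambda\times S)$. By Bertini's theorem, $A_0$ is smooth and connected, of dimension $u+1$. By generality, $A_0$ meets the dense open set on which $G_L$ is balanced, and $\Lambda$ misses $T$. After shrinking $S$ again, $A\to S$ is smooth with connected fibers, and $X_s=\tW_s\cap\Lambda$ has pure dimension one for $s\neq0$. These $X_s$ are connected, because an irreducible projective variety of dimension $\rho$ meets any linear subspace of codimension $\rho-1$ in a connected set \cite[Theorem~3.3.3]{Laz}.

Proposition~\ref{prop:persist} now shows that $X_0=\tW\cap\Lambda$ is connected. But $X_0$ is the disjoint union of $W'\cap\Lambda$ and $W''\cap\Lambda$, and both are nonempty because $W'$ and $W''$ have dimension at least $\rho$. This is a contradiction.
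\end{proof}

\begin{cor}
Let $f$ be any cover, and let $W=W^{\e}(f)$.
\begin{enumerate}
\item If $\rho\geq1$, then $\pi_1(W)\to\pi_1(\Pic^d(C))$ is surjective.
\item If $\rho\geq1$ and the singular locus of $W_{\rm red}$ has dimension less than $\rho-1$, or is empty, then $W$ is irreducible.
\item If $\rho=0$, then the number of connected components of $W$ is at most the number of reduced words for $w(\e)$, whatever the dimension of $W$.
\end{enumerate}
\end{cor}

\begin{proof}
A proper subgroup of $\pi_1(\Pic^d(C))\cong\ZZ^{2g}$ lies in a proper subgroup of finite index. If the image of $\pi_1(W)$ did so, then the preimage of $W$ in the corresponding cover would be disconnected. This proves~(1). For~(2), take $T$ to be the singular locus.

For~(3), deform $f$ to general covers over a curve $S$, and apply Proposition~\ref{prop:persist} with $A=P$. The closure of $X\smallsetminus X_0$ is finite and flat over $S$, of degree $H_u(w(\e))$ by Theorem~\ref{thm:hilb}(1). Its fiber over $0$ meets every connected component of $W$.
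\end{proof}

\section{Open problems}\label{sec:open}

Corollary~\ref{cor:genus} is proved by semicontinuity, so it says nothing about an individual special cover, although the Euler characteristic is known for that cover by Theorem~\ref{thm:hilb}(1).

\begin{question}
Does Corollary~\ref{cor:genus} hold for every cover with $\dim W=\rho$?
\end{question}

Our proof of Lemma~\ref{lemma:dichotomy} is analytic, and we have treated only complex curves.

\begin{question}
Does Theorem~\ref{thm:conn} hold in positive characteristic, including for inseparable covers?
\end{question}

When a cover is totally ramified at two points, the splitting loci are refined by the transmission loci of \cite{Pfl}, which are indexed by arbitrary affine permutations.

\begin{question}
Is every transmission locus of positive expected dimension connected, on every such cover?
\end{question}

\end{document}
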